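\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,bbm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\xx}{\bm{x}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\LL}{\mathbf{L}}
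\newcommand{\la}{\boldsymbol{\lambda}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Exact growth of the Chebyshev Lebesgue parameters]{The exact growth of the Chebyshev Lebesgue parameters in quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the Lebesgue parameters $\LL_m^{ch}$ of the Chebyshev Thresholding Greedy Algorithm. First, we prove that $\LL_m^{ch}\approx\max\{\g_m,\la_m\}$ for every Schauder basis of a $p$-Banach space, where $\g_m$ and $\la_m$ are the quasi-greedy and squeeze symmetry parameters. This sharpens an upper bound of Berasategui, Bern\'a, Chu, and Garc\'ia and answers their question about the reverse bound. Second, we give a formula for arbitrary fundamental minimal systems. Finally, we find how far the first formula can fail for Markushevich bases. In Banach spaces, $\g_m$ and $\la_m$ can have the order of $(\LL_m^{ch})^2$. For $p<1$, boundedness of $\LL_m^{ch}$ forces them to be $o(m)$, and this rate is optimal.
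\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\noindent
Throughout, $0<p\le 1$ and $\XX$ is a real or complex \emph{$p$-Banach space}, that is, a complete quasi-normed space in which
\[
\|f+g\|^p\ \le\ \|f\|^p+\|g\|^p,\quad f,g\in\XX.
\]
Up to renorming, this covers all quasi-Banach spaces. We fix a \emph{fundamental minimal system} $\XB=(\xx_n)_{n=1}^\infty$, meaning a sequence with dense span that has biorthogonal functionals $\XB^*=(\xx_n^*)_{n=1}^\infty\subset\XX^*$. Both $\XB$ and $\XB^*$ are always assumed to be bounded. For a finite set $A\subset\NN$, let $\EE_A$ be the set of unimodular families $(\eps_n)_{n\in A}$, and put
\[
\XX_A:=\spn(\xx_n:n\in A),\qquad P_A(f):=\sum_{n\in A}\xx_n^*(f)\xx_n,\qquad \Ind_{\eps,A}:=\sum_{n\in A}\eps_n\xx_n .
\]
We write $\Ind_A$ when all signs equal $1$, and $P_n:=P_{\{1,\dots,n\}}$. The system is
\begin{itemize}
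\item[i)] a \emph{Markushevich basis} if $\XB^*$ separates the points of $\XX$;
\item[ii)] a \emph{Ces\`aro basis} if the means $(P_1+\dots+P_n)/n$ are uniformly bounded;
\item[iii)] a \emph{Schauder basis} if $K_b:=\sup_n\|P_n\|<\infty$.
\end{itemize}
Each of these conditions implies the preceding one.

A finite set $B$ is a \emph{greedy set} of $f$ if $|\xx_n^*(f)|\ge|\xx_k^*(f)|$ for $n\in B$ and $k\notin B$. The family of these sets is $G(f)$, and $G(f,m)$ consists of those with $m$ elements. The Thresholding Greedy Algorithm (TGA) of Konyagin and Temlyakov \cite{KT} approximates $f$ by $P_B(f)$ with $B\in G(f)$. To measure its error, set
\[
d_B(f)\ :=\ \inf_{z\in\XX_B}\|f-z\|,\qquad \sigma_m(f)\ :=\ \inf_{|D|=m}d_D(f).
\]
The \emph{Lebesgue parameter} $\LL_m$ and the \emph{almost greedy parameter} $\LL_m^a$ are the least constants such that
\[
\|f-P_B(f)\|\le\LL_m\,\sigma_{|B|}(f)\quad\mbox{and}\quad \|f-P_B(f)\|\le\LL_m^a\inf_{|D|\le|B|}\|f-P_D(f)\|
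\]
for all $f\in\XX$ and $B\in G(f)$ with $|B|\le m$.

\begin{definition}
The \emph{unconditionality parameter} is $\kk_m:=\sup_{|A|\le m}\|P_A\|$. The \emph{quasi-greedy parameter} $\g_m$ and the \emph{squeeze symmetry parameter} $\la_m$ are the least constants such that
\[
\|P_B(f)\|\ \le\ \g_m\|f\|\qquad\mbox{and}\qquad\min_{n\in B}|\xx_n^*(f)|\,\|\Ind_{\eps,A}\|\ \le\ \la_m\|f\|
\]
whenever $B\in G(f)$, $|A|=|B|\le m$, and $\eps\in\EE_A$. Restricting the second inequality to sets $A$ on which the coefficients of $f$ vanish defines $\la_m^d$.
\end{definition}

Albiac, Ansorena, and Bern\'a \cite[Theorems 3.5 and 4.2]{AAB} showed that, with constants depending only on $p$,
\begin{equation}\label{AAB}
\LL_m\ \approx\ \max\{\kk_m,\la_m\}\qquad\mbox{and}\qquad\LL_m^a\ \approx\ \max\{\g_m,\la_m^d\}.
\end{equation}
Berasategui, Bern\'a, Chu, and Garc\'ia \cite{BBCG} found a third formula of this kind, for the parameter attached to strong partially greedy bases. Our goal is such a formula for the Chebyshev Thresholding Greedy Algorithm (CTGA) of Dilworth, Kalton, and Kutzarova \cite{DKK}, which selects a greedy set $B$ and then takes a best approximation from $\XX_B$.

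\begin{definition}
The \emph{Chebyshev Lebesgue parameter} $\LL_m^{ch}$ is the least constant with
\[
d_B(f)\ \le\ \LL_m^{ch}\,\sigma_m(f),\quad f\in\XX,\ B\in G(f,m).
\]
The system is \emph{semi-greedy} if $\sup_m\LL_m^{ch}<\infty$.
\end{definition}

Boundedness of $(\LL_m^{ch})_m$ is equivalent to boundedness of $(\LL_m^a)_m$ for Schauder bases \cite{DKK,B19,BCH} and for Markushevich bases of Banach spaces \cite{BL1}. Quantitative estimates for $\LL_m^{ch}$ appear in \cite{DKO,BBGHO}. The result closest to ours is the following.

\begin{theorem}[{\cite[Theorem 1.12]{BBCG}}]\label{old}
For every fundamental minimal system, $\LL_m^{ch}\lesssim\max\{\g_m,\la_m\}$ if $p=1$, and $\LL_m^{ch}\lesssim\max\{\g_m^{1+1/p},\la_m\}$ if $p<1$.
\end{theorem}

In the opposite direction, the known estimate is quadratic:
\begin{equation}\label{BL}
\max\{\g_m,\la_m\}\ \lesssim\ \max\{\LL_m^{ch},\LL_{m+1}^{ch}\}^2 .
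\end{equation}
It is due to Berasategui and Lassalle \cite[Propositions 6.5 and 6.11]{BL2} for Markushevich bases of Banach spaces. As noted in \cite{BBCG}, it extends to Schauder bases of $p$-Banach spaces. This led to the next question.

\begin{question}[{\cite[Question 1.14]{BBCG}}]\label{Q}
Is there a better bound than \eqref{BL}? In particular, does $\max\{\g_m,\la_m\}\lesssim\LL_m^{ch}$ hold for Schauder bases, or for Markushevich bases?
\end{question}

Our first result removes the extra power from Theorem \ref{old} and gives a positive answer for Schauder bases.

\begin{theorem}\label{main1}
Let $\XB$ be a fundamental minimal system for a $p$-Banach space.
\begin{enumerate}[\rm(i)]
\item $\LL_m^{ch}\le C(p)\max\{\g_m,\la_m\}$ for all $m$.
\item If $\XB$ is a Schauder basis, then $\max\{\g_m,\la_m\}\le C(p,K_b)\,\LL_m^{ch}$ for all $m$.
\end{enumerate}
Thus $\LL_m^{ch}\approx\max\{\g_m,\la_m\}$ for every Schauder basis.
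\end{theorem}

Part (i) is a small refinement of the known argument, and the main point is (ii). Earlier lower bounds compare a greedy set with an auxiliary set placed far to the right, which costs two applications of the CTGA. We compare the two halves of the greedy set with each other, which costs one.

\begin{corollary}\label{cor}
For every Schauder basis of a $p$-Banach space,
\[
\LL_m^{ch}\ \approx\ \LL_m^a\qquad\mbox{and}\qquad\LL_m^{ch}\ \le\ \LL_m\ \lesssim\ (1+\log m)^{1/p}\,\LL_m^{ch}.
\]
\end{corollary}

To obtain a formula without any hypothesis on the system, we replace norms by distances in the definitions of $\g_m$ and $\la_m$.

\begin{definition}
Let $\g_m^{ch}$ and $\la_m^{ch}$ be the least constants such that, for all $f\in\XX$, all disjoint sets $A,B$ with $|A|\le|B|\le m$ and $B\ne\emptyset$, and all $\eps\in\EE_A$,
\begin{align*}
d_B(P_A(f))&\ \le\ \g_m^{ch}\|f\|&&\mbox{if }A\cup B\in G(f),\\
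\min_{n\in B}|\xx_n^*(f)|\;d_B(\Ind_{\eps,A})&\ \le\ \la_m^{ch}\|f\|&&\mbox{if }B\in G(f-P_A(f)).
\end{align*}
\end{definition}

\begin{theorem}\label{main2}
For every fundamental minimal system for a $p$-Banach space,
\[
\max_{k\le m}\LL_k^{ch}\ \approx\ \max\{\g_m^{ch},\la_m^{ch}\},
\]
with constants depending only on $p$. For Schauder bases, and for Markushevich bases of Banach spaces, the left-hand side is equivalent to $\LL_m^{ch}$.
\end{theorem}

The distances cannot be dispensed with, since the answer to Question \ref{Q} is negative for Markushevich bases. In fact, the order in \eqref{BL} is attained.

\begin{theorem}\label{main3}
Every Markushevich basis of a Banach space satisfies $\max\{\g_m,\la_m\}\lesssim(\LL_m^{ch})^2$. There is a Banach space with a normalized Ces\`aro basis for which $\LL_m^{ch}\to\infty$ and
\[
\g_m\ \approx\ \la_m\ \approx\ (\LL_m^{ch})^2,\quad m\in\NN.
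\]
\end{theorem}

The first assertion is essentially \eqref{BL}; the example is the new part.

When $p<1$, no bound in terms of $\LL_m^{ch}$ alone is possible. Indeed, Bern\'a \cite{B26} recently constructed a semi-greedy Markushevich basis with $\g_m\gtrsim\log m$. For a general system, $\g_m$ and $\la_m$ can be as large as $m^{1/p}$. Our last result finds the largest growth that semi-greediness allows. It does not depend on $p<1$.

\begin{theorem}\label{main4}
Let $0<p<1$.
\begin{enumerate}[\rm(i)]
\item Every semi-greedy fundamental minimal system for a $p$-Banach space satisfies $\max\{\g_m,\la_m\}=O(m)$. If it is a Markushevich basis, then $\max\{\g_m,\la_m\}=o(m)$.
\item For every positive null sequence $(\delta_m)_m$, there is a $p$-Banach space with a semi-greedy Markushevich basis such that $\min\{\g_m,\la_m\}\ge\delta_m m$ for infinitely many $m$.
\end{enumerate}
\end{theorem}

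\subsection{Further notation}
The constants in $\lesssim$ and $\approx$ may depend on the space and the system, unless we say otherwise. We write $A<B$ if every element of $A$ is less than every element of $B$, and $\cN^{(k)}$ for the family of $k$-element subsets of $\cN$.

We abbreviate $f(n):=\xx_n^*(f)$. Let $f^*(k)$ be the $k$th largest of the numbers $|f(n)|$, and let $\|f\|_\infty:=f^*(1)$. The functions
\[
\varphi(k):=\sup\{\|\Ind_{\eps,A}\|:|A|\le k,\ \eps\in\EE_A\},\qquad\psi(k):=\inf\{\|f\|:f^*(k)\ge1\}
\]
are positive and nondecreasing, and the definitions give
\begin{equation}\label{phipsi}
f^*(k)\,\psi(k)\ \le\ \|f\|,\qquad\la_m\ =\ \max_{k\le m}\frac{\varphi(k)}{\psi(k)}.
\end{equation}
The \emph{dyadic pieces} of $h\in\spn(\XB)$ are the vectors $h_j$, $j\ge0$, formed by the terms of $h$ in positions $2^j,\dots,2^{j+1}-1$ of a decreasing ordering of its coefficients. So $h=\sum_jh_j$, $|\supp(h_j)|\le2^j$, and $\|h_j\|_\infty\le h^*(2^j)$.

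If $B\in G(f,m)$, an arbitrarily small increase of the moduli of the coefficients on $B$ makes $B$ the only greedy set of its size. This persists under small perturbations, as $\XB^*$ is bounded. Hence the rule for breaking ties does not affect $\LL_m^{ch}$, and $\g_m$, $\la_m$, and $\LL_m^{ch}$ may be computed on $\spn(\XB)$. Note also that $\LL_m^{ch}\ge1$, since $d_B\ge\sigma_m$ when $|B|=m$.

\subsection{Structure of the paper}
Section \ref{S2} contains the proofs of Theorems \ref{main1} and \ref{main2} and of Corollary \ref{cor}. Section \ref{S3} treats Markushevich bases of Banach spaces and proves Theorem \ref{main3}. Section \ref{S4} is devoted to Theorem \ref{main4}.

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{S2}
We begin with a standard convexity estimate (cf.\ \cite[Corollary 1.3]{AABW}). Put $a_p:=(2^p-1)^{-1/p}$.

\begin{lemma}\label{convex}
Let $N$ be either the quasi-norm of $\XX$ or one of the functions $d_B$. For $h\in\XX_A$,
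\[
N(h)\le a_p\|h\|_\infty\sup_{\eps\in\EE_A}N(\Ind_{\eps,A})\quad\mbox{and}\quad N(h)\le4^{1/p}a_p\|h\|_\infty\max_{D\subset A}N(\Ind_D).
\]
Consequently,
\begin{equation}\label{km}
\g_m^p\ \le\ \kk_m^p\ \le\ a_p^p\sum_{2^j\le m}\la_{2^j}^p.
\end{equation}
\end{lemma}

\begin{proof}
The function $N$ is continuous, homogeneous, and $p$-subadditive. Every number in $[0,1]$ has an expansion $\sum_{j\ge1}2^{-j}\eta_j$ with $\eta_j\in\{-1,1\}$, and also one with $\eta_j\in\{0,1\}$. Assume that $\|h\|_\infty=1$. Apply the first expansion to the moduli of the coefficients, and the second to the positive and negative parts of their real and imaginary parts. This gives the two estimates. By \eqref{phipsi}, the $j$th dyadic piece of $P_A(f)$ has quasi-norm at most $a_pf^*(2^j)\varphi(2^j)\le a_p\la_{2^j}\|f\|$, which gives \eqref{km}.
\end{proof}

We say that $\XB$ is \emph{$M$-separated} if, for every finite $S\subset\NN$ and every $j\in\NN$, there is $H\in(\NN\setminus S)^{(j)}$ such that
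\begin{equation}\label{sep}
\|x\|\ \le\ M\|x+z\|,\quad x\in\XX_S,\ z\in\XX_H.
\end{equation}
A Schauder basis is $K_b$-separated. Berasategui and Lassalle \cite[Section 3]{BL1} proved that every semi-normalized Markushevich basis of a Banach space has a subsequence and a constant $M$ with the following property: for each finite-dimensional subspace $V$, we have $\|x\|\le M\|x+z\|$ for all $x\in V$ and all $z$ in the span of a suitable tail of the subsequence. In particular, such a basis is $M$-separated.

\begin{lemma}\label{mono}
If $\XB$ is $M$-separated, then $\LL_k^{ch}\le M\LL_m^{ch}$ for $k<m$.
\end{lemma}

\begin{proof}
Let $f\in\spn(\XB)$, $B\in G(f,k)$, and $y\in\XX_D$ with $|D|=k$. Choose $H$ as in \eqref{sep} for $S=B\cup D\cup\supp(f)$ and $j=m-k$, and let $h:=f+\|f\|_\infty\Ind_H$. Then $B\cup H\in G(h,m)$ and $\sigma_m(h)\le\|f-y\|$. Therefore $d_B(f)\le Md_{B\cup H}(h)\le M\LL_m^{ch}\|f-y\|$.
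\end{proof}

All our upper bounds for $\LL_k^{ch}$ start from the same data:
\begin{equation}\label{data}
B\in G(f,k),\quad|D|=k,\quad y\in\XX_D,\quad u:=f-y,\quad E:=D\setminus B,\quad F:=B\setminus D.
\end{equation}
The task is to bound $d_B(f)$ in terms of $\|u\|$. We have $|E|=|F|$,
\begin{equation}\label{id}
f-P_B(y)\ =\ u+P_E(y),\qquad P_E(y)\ =\ P_E(f)-P_E(u),
\end{equation}
and
\begin{equation}\label{dom}
|f(n)|\ \le\ |f(n')|\ =\ |u(n')|,\quad n\notin B,\ n'\in F.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
For the upper bound we use a variant of the truncation argument of \cite[Theorem 3.2]{DKK}. Take data \eqref{data} with $k\le m$. If $E=\emptyset$, then $d_B(f)\le\|u\|$. Otherwise, let $\alpha:=\max_{n\notin B}|f(n)|$ and
\[
E'\ :=\ \{n\in E:|u(n)|>\alpha\},\qquad B'\ :=\ \{n\in B:|u(n)|\ge\alpha\}.
\]
By \eqref{dom}, $F\subset B'$, so $|E'|\le|E|\le|B'|\le m$. Since $u$ and $f$ have the same coefficients outside $B\cup D$, we have $|u(n)|\le\alpha$ for all $n\notin E'\cup B'$. Hence $E'\cup B'\in G(u)$ and $B'\in G(u-P_E(u))$. By \eqref{id},
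\[
f-P_B(y)\ =\ u-P_{E'}(u)+w,\qquad w:=P_E(f)-P_{E\setminus E'}(u).
\]
Here $w\in\XX_E$ and $\|w\|_\infty\le2\alpha$. The definitions and Lemma \ref{convex} give
\[
d_{B'}(P_{E'}(u))\le\g_m^{ch}\|u\|\qquad\mbox{and}\qquad d_{B'}(w)\le2a_p\la_m^{ch}\|u\|.
\]
As $d_B\le d_{B'}$, we conclude that
\[
(\LL_k^{ch})^p\ \le\ 1+(\g_m^{ch})^p+(2a_p\la_m^{ch})^p.
\]
The summand $1$ can be absorbed because $\g_m^{ch}\ge1$. Indeed, $0<d_{\{2\}}(\xx_1)\le\g_m^{ch}\|\xx_1-c\xx_2\|$ for every scalar $c$, and we may take the infimum over $c$.

For the lower bound, let $A$ and $B$ be disjoint, with $|A|\le|B|=k\le m$ and $B\in G(f-P_A(f))$. The last condition holds, in particular, if $A\cup B\in G(f)$. Put
\[
t:=\min_{n\in B}|f(n)|,\qquad f_0:=f-P_A(f),\qquad f_1:=f_0+t\Ind_{\eps,A}.
\]
For $i=0,1$, we have $B\in G(f_i,k)$ and $f_i-f\in\XX_A$. So $d_B(f_i)\le\LL_k^{ch}\sigma_k(f_i)\le\LL_k^{ch}\|f\|$. Since $P_A(f)=f-f_0$ and $t\Ind_{\eps,A}=f_1-f_0$, it follows that
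\begin{equation}\label{low}
\max\{\g_m^{ch},\la_m^{ch}\}\ \le\ 2^{1/p}\max_{k\le m}\LL_k^{ch}.
\end{equation}
The final assertion of the theorem follows from Lemma \ref{mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(i) By \eqref{phipsi}, $\la_m^{ch}\le\la_m$. Now let $A,B$ be disjoint, with $|A|\le|B|=k\le m$ and $A\cup B\in G(f)$. Pick $R\in G(f,k)$ contained in $A\cup B$. The set $R':=(A\cup B)\setminus R$ has at most $k$ elements, and $|f(n)|\le f^*(k)$ on it. By Lemma \ref{convex} and \eqref{phipsi},
\[
d_B(P_A(f))^p\ \le\ \|P_R(f)\|^p+\|P_{R'}(f)\|^p\ \le\ \big(\g_m^p+a_p^p\la_m^p\big)\|f\|^p.
\]
Thus $(\g_m^{ch})^p\le\g_m^p+a_p^p\la_m^p$, and Theorem \ref{main2} applies.

(ii) Set $K:=(1+K_b^p)^{1/p}$, which bounds the norms of both $P_n$ and $I-P_n$. Then
\begin{equation}\label{angle}
\|h\|\ \le\ K\,d_B(h)\quad\mbox{if }h\in\XX_A,\mbox{ and }A<B\mbox{ or }B<A.
\end{equation}
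Also, $\|f(n)\xx_n\|^p\le2K_b^p\|f\|^p$ for all $f$ and $n$.

We first estimate $\g_m$. Let $B\in G(f)$ with $|B|\le m$. If $|B|$ is odd, discard an index of $B$ at which $|f(n)|$ is least. What remains is a greedy set of even size. Write it as $B_1\cup B_2$ with $B_1<B_2$ and $|B_1|=|B_2|$. By \eqref{angle},
\[
\|P_{B_1}(f)\|\ \le\ K\,d_{B_2}(P_{B_1}(f))\ \le\ K\g_m^{ch}\|f\|,
\]
and the same holds with $B_1$ and $B_2$ interchanged. Hence
\begin{equation}\label{gS}
\g_m^p\ \le\ 2K_b^p+2(K\g_m^{ch})^p.
\end{equation}

To estimate $\la_m$, we borrow the splitting from the proof of \cite[Theorem 4.1]{BBCG}. Let $B\in G(f,k)$, $|A|=k\le m$, $\eps\in\EE_A$, and $t:=\min_{i\in B}|f(i)|$. Let $n$ be the least integer for which
\[
s\ :=\ |A\cap[1,n]|+|B\cap[1,n]|\ \ge\ k.
\]
Either $s=k$, or $s=k+1$ and $n\in A\cap B$. Put $A^-:=A\cap[1,n]$ in the first case and $A^-:=A\cap[1,n-1]$ in the second. In both cases put
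\[
A^+:=A\setminus[1,n],\quad B^-:=B\cap[1,n],\quad B^+:=B\setminus[1,n],\quad f^-:=P_n(f),\quad f^+:=f-P_n(f).
\]
Then $|A^-|=k-|B^-|=|B^+|$ and $|A^+|\le k-|A^-|=|B^-|$. Moreover, $A^-<B^+$, $B^-<A^+$, $B^\pm\in G(f^\pm)$, and the coefficients of $f^\pm$ vanish on $A^\mp$. So, whenever $A^\mp\neq\emptyset$, \eqref{angle} gives
\[
t\|\Ind_{\eps,A^\mp}\|\ \le\ Kt\,d_{B^\pm}(\Ind_{\eps,A^\mp})\ \le\ K\la_m^{ch}\|f^\pm\|\ \le\ K^2\la_m^{ch}\|f\|.
\]
In the second case the index $n$ remains. It belongs to $B$, so $t\|\xx_n\|\le\|f(n)\xx_n\|$. Therefore
\begin{equation}\label{lS}
\la_m^p\ \le\ 2K_b^p+2(K^2\la_m^{ch})^p.
\end{equation}
By \eqref{low} and Lemma \ref{mono}, $\max\{\g_m^{ch},\la_m^{ch}\}\le2^{1/p}K_b\LL_m^{ch}$. Together with \eqref{gS}, \eqref{lS}, and $\LL_m^{ch}\ge1$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For Schauder bases, $\la_m\approx\la_m^d$ by \cite[Theorem 4.1]{BBCG}. So $\LL_m^{ch}\approx\LL_m^a$ by Theorem \ref{main1} and \eqref{AAB}. The inequality $\LL_m^{ch}\le\LL_m$ holds by definition. Finally, \eqref{AAB} and \eqref{km} give $\LL_m\lesssim(1+\log m)^{1/p}\la_m$, and $\la_m\lesssim\LL_m^{ch}$.
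\end{proof}

\section{\texorpdfstring{The ratios of $\g_m$ and $\la_m$ to $\LL_m^{ch}$ in Banach spaces}{The ratios in Banach spaces}}\label{S3}
In this section $p=1$. We first derive the quadratic bound from Theorem \ref{main2}, using the auxiliary set of \cite{B19,BL1,BL2}. Then we construct the example.

\subsection{The upper bound}

\begin{proposition}\label{quad}
For a Markushevich basis of a Banach space, $\max\{\g_m,\la_m\}\lesssim(\LL_m^{ch})^2$.
\end{proposition}

\begin{proof}
The basis is $M$-separated for some $M$. Let $f\in\spn(\XB)$, $B\in G(f,k)$, $|A|=k\le m$, $\eps\in\EE_A$, and $t:=\min_{n\in B}|f(n)|$. Choose $H$ as in \eqref{sep} for $S=A\cup B\cup\supp(f)$ and $j=k$. Note that $B\cup H\in G(f+t\Ind_H)$. We obtain
\begin{align*}
t\|\Ind_H\|&\ \le\ (1+M)\,t\,d_B(\Ind_H)\ \le\ (1+M)\la_m^{ch}\|f\|,\\
\|\Ind_{\eps,A}\|&\ \le\ M\,d_H(\Ind_{\eps,A})\ \le\ M\la_m^{ch}\|\Ind_H\|,\\
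\|P_B(f)\|&\ \le\ M\,d_H(P_B(f))\ \le\ M\g_m^{ch}\|f+t\Ind_H\|.
\end{align*}
Hence $\la_m\lesssim(\la_m^{ch})^2$ and $\g_m\lesssim\g_m^{ch}(1+\la_m^{ch})$, and Theorem \ref{main2} finishes the proof.
\end{proof}

\subsection{Optimality of the exponent}
Without the Markushevich condition, a semi-greedy system need not be quasi-greedy \cite[Example 4.5]{BL1}. The reason is that the CTGA can correct a single large functional. We place one such functional on each of a sequence of finite blocks, with lacunary scales as in \cite[Propositions 4.4 and 5.2]{BBCG}. The norm outside each block is calibrated so that the functional is harmless whenever it cannot be corrected.

Let $(\Lambda_k)_{k\ge1}$ be a nondecreasing sequence of even positive integers. Starting from $b_0=n_0=1$, define
\[
b_k:=\Lambda_kb_{k-1},\qquad q_k:=2b_kn_{k-1},\qquad n_k:=\Lambda_kq_k,\qquad w_k:=\frac{b_k}{q_k}=\frac1{2n_{k-1}}.
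\]
Choose intervals $J_1<J_2<\cdots$ in $\NN$ with $|J_k|=n_k$ and $\min J_k\ge n_k^2$. For $f\in\mathtt{c}_{00}$, put
\[
\rho_k(f)\ :=\ w_k\sum_{i=1}^{q_k}f^*(i),\qquad s_k(f)\ :=\ w_k\sum_{n\in J_k}f(n).
\]
Let $\XX$ be the completion of $\mathtt{c}_{00}$ under the norm
\[
\|f\|\ :=\ \sup_{k\ge1}\max\big\{\|f\|_\infty,\ \rho_k(f-P_{J_k}(f)),\ |s_k(f)|\big\},
\]
and let $\XB$ be its unit vector system. Both $\XB$ and $\XB^*$ are normalized.

\begin{proposition}\label{ex1}
The system $\XB$ is a Ces\`aro basis, and for every $k\ge1$,
\[
\min\{\g_{n_k},\la_{n_k}\}\ \ge\ \frac{\Lambda_k^2}{2}\qquad\mbox{and}\qquad\max_{m\le n_k}\LL_m^{ch}\ \le\ 15\Lambda_k.
\]
\end{proposition}

\begin{proof}
The $N$th Ces\`aro mean $T_N$ multiplies the $n$th coordinate by $c_n=\max\{0,1-(n-1)/N\}$. It does not increase the first two terms in the norm. If $N<\min J_k$, then $s_k(T_Nf)=0$. Otherwise, $c_n$ varies by at most $n_k/N\le1/n_k$ on $J_k$, so $|s_k(T_Nf)|\le|s_k(f)|+\|f\|_\infty$. Thus $\|T_N\|\le2$.

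For the lower bound, split $J_k$ into sets $A$ and $A'$ of equal size, and let $f:=\Ind_A-\Ind_{A'}$. Then $f-P_{J_k}(f)=0$ and $s_l(f)=0$ for all $l$. Also, $\rho_l(f)\le b_l$ for $l<k$, and $\rho_l(f)\le w_ln_k\le1$ for $l>k$. So $\|f\|\le b_{k-1}$. On the other hand, $A\in G(f)$ and
\[
\|P_A(f)\|\ =\ \|\Ind_A\|\ \ge\ \frac{w_kn_k}{2}\ =\ \frac{\Lambda_k^2\,b_{k-1}}{2}.
\]
This proves the first estimate.

For the second estimate, take data \eqref{data} with $f\in\mathtt{c}_{00}$, $|B|=|D|\le n_k$, and $\|u\|\le1$. Put $v:=P_E(y)$ and $r:=|E|=|F|$. By \eqref{id}, it suffices to find $z\in\XX_B$ with $\|v-z\|\le14\Lambda_k$.

Consider the auxiliary norm
\[
[h]\ :=\ \max\{\|h\|_\infty,\rho_1(h),\dots,\rho_k(h)\}.
\]
It is invariant under permutations and monotone in the moduli of the coordinates. For $l>k$ we have $2n_kw_l\le1$. Hence
\begin{equation}\label{short}
\|h\|\ \le\ \max\{[h],|s_1(h)|,\dots,|s_k(h)|\}\quad\mbox{if }|\supp(h)|\le2n_k.
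\end{equation}
Since $\rho_l(u-P_{J_l}(u))\le1$,
\begin{equation}\label{few}
|\{n\notin J_l:|u(n)|>1/b_l\}|\ <\ q_l,\quad l\ge1.
\end{equation}
So at most $q_l+n_l\le2n_l$ coordinates of $u$ exceed $1/b_l$ in modulus. The bound $2n_l$ is also valid for $l=0$, because $\|u\|_\infty\le1$. Therefore
\[
\rho_l(u)\ \le\ w_l\Big(2n_{l-1}+\frac{q_l}{b_{l-1}}\Big)\ =\ 1+\Lambda_l,\quad l\ge1,
\]
and $[u]\le2\Lambda_k$. By \eqref{id} and \eqref{dom},
\[
[v]\ \le\ [P_F(u)]+[P_E(u)]\ \le\ 4\Lambda_k.
\]

For each $l\le k$, we now choose $z_l\in\XX_{B\cap J_l}$ with $|s_l(v-z_l)|\le8\Lambda_k$.

Case 1: $r\le2q_l$. Take $z_l:=0$. Then $|s_l(v)|\le w_l\|v\|_1\le2\rho_l(v)\le8\Lambda_k$.

Case 2: $r>2q_l$ and $|F\cap J_l|\le r/2$. Then $|F\setminus J_l|>q_l$. By \eqref{few} and \eqref{dom}, $|f(n)|\le1/b_l$ for all $n\notin B$. Take $z_l:=P_{B\cap J_l}(u)$. By \eqref{id}, $f-P_B(f)=u+v-P_B(u)$. Hence
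\[
|s_l(v-z_l)|\ =\ |s_l(f-P_B(f))-s_l(u)|\ \le\ \frac{w_ln_l}{b_l}+1\ =\ \Lambda_l+1.
\]

Case 3: $r>2q_l$ and $|F\cap J_l|>r/2$. This occurs for at most one $l$. Take $z_l:=c\Ind_{F\cap J_l}$, with $c$ chosen so that $s_l(v-z_l)=0$. Then $|c|\le2\|v\|_1/r$. The vector $r^{-1}\|v\|_1\Ind_E$ is an average of rearrangements of $(|v(n)|)_n$, so $[z_l]\le2[v]\le8\Lambda_k$.

Let $z:=z_1+\dots+z_k$. The terms from Case 2 add up to a coordinate projection of $u$, so $[z]\le[u]+8\Lambda_k\le10\Lambda_k$. Thus $[v-z]\le14\Lambda_k$. Moreover, $s_l(v-z)=s_l(v-z_l)$ for $l\le k$, and $v-z$ is supported in $B\cup D$. Now \eqref{short} gives $\|v-z\|\le14\Lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The first assertion is Proposition \ref{quad}. For the second, take $\Lambda_k=2^k$ in Proposition \ref{ex1}. If $k\ge2$ and $n_{k-1}\le m\le n_k$, then $\min\{\g_m,\la_m\}\ge4^k/8$ and $\LL_m^{ch}\le15\cdot2^k$. So $\g_m$ and $\la_m$ tend to infinity and are at least a constant multiple of $(\LL_m^{ch})^2$. Proposition \ref{quad} gives the reverse bound, and with it $\LL_m^{ch}\to\infty$.
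\end{proof}

\begin{remark}
The quadratic behavior is not limited to slowly growing parameters. We have $n_k=2\Lambda_k^2b_{k-1}n_{k-1}$, and $\Lambda_k$ may be chosen after $b_{k-1}$ and $n_{k-1}$. So, for any positive null sequence $(\delta_m)_m$, we can arrange that $\g_m\approx\la_m\approx(\LL_m^{ch})^2\gtrsim\delta_mm$ along $m=n_k$.
\end{remark}

\section{\texorpdfstring{The growth of $\g_m$ and $\la_m$ for semi-greedy systems}{The growth of the parameters for semi-greedy systems}}\label{S4}
When $p<1$, the separation property \eqref{sep} is no longer available for Markushevich bases. We use Ramsey's theorem in its place.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{main4}(i)]
By Theorem \ref{main2}, $\sup_m\la_m^{ch}<\infty$. Below, the implied constants do not depend on the indices, sets, or signs involved.

Step 1. We construct infinite sets $\NN=\cN_{-1}\supset\cN_0\supset\cN_1\supset\cdots$ such that
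\begin{equation}\label{ramsey}
\|\Ind_D-\Ind_{D'}\|\ \lesssim\ \psi(2^j),\quad D,D'\in\cN_j^{(2^j)},\ j\ge0.
\end{equation}
Given $\cN_{j-1}$, choose $f$ with $f^*(2^j)\ge1$ and $\|f\|\le2\psi(2^j)$, and fix $B\in G(f,2^j)$. For each $D\in(\cN_{j-1}\setminus B)^{(2^j)}$, we have $B\in G(f-P_D(f))$. So there is $z_D\in\XX_B$ with $\|\Ind_D-z_D\|\lesssim\psi(2^j)$. The vectors $z_D$ form a bounded subset of the finite-dimensional space $\XX_B$. Partition this subset into finitely many pieces of diameter at most $\psi(2^j)$. Ramsey's theorem yields an infinite $\cN_j\subset\cN_{j-1}\setminus B$ such that all $z_D$ with $D\in\cN_j^{(2^j)}$ lie in one piece. This gives \eqref{ramsey}.

Step 2. We show that
\[
\theta_j\ :=\ \frac{1}{\psi(2^j)}\sup\big\{\|\Ind_D\|:D\in\cN_j^{(2^j)}\big\}
\]
is $O(2^j)$, and is $o(2^j)$ if $\XB$ is a Markushevich basis. Fix $D_j\in\cN_j^{(2^j)}$ and let $e_j:=2^{-j}\Ind_{D_j}$. Split $D_{j+1}$ into two halves and compare each with $D_j$. By \eqref{ramsey},
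\begin{equation}\label{cauchy}
\|e_{j+1}-e_j\|\ \lesssim\ 2^{-j}\psi(2^j)\qquad\mbox{and}\qquad\theta_j^p\ \lesssim\ 1+\Big(\frac{2^j\|e_j\|}{\psi(2^j)}\Big)^p.
\end{equation}
Telescoping from $e_0$, we get
\[
(2^{-j}\theta_j)^p\ \lesssim\ \sum_{i=0}^j2^{-ip}\Big(\frac{\psi(2^i)}{\psi(2^j)}\Big)^p.
\]
The right-hand side is bounded. If $\psi$ is unbounded, it tends to $0$ by dominated convergence.

Suppose that $\psi$ is bounded and $\XB$ is a Markushevich basis. By \eqref{cauchy}, $(e_j)_j$ converges. Its limit has zero coefficients, so the limit is $0$. Then $\|e_j\|^p\le\sum_{i\ge j}\|e_{i+1}-e_i\|^p\lesssim2^{-jp}$, and $(\theta_j)_j$ is bounded. This completes Step 2.

Put $\Theta_j:=(\sum_{i\le j}\theta_i^p)^{1/p}$, which is again $O(2^j)$, respectively $o(2^j)$. A subset of $\cN_j$ with at most $2^j$ elements is a disjoint union of sets in $\cN_i^{(2^i)}$ for distinct $i\le j$. So Lemma \ref{convex} gives
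\begin{equation}\label{inside}
\|h\|\ \lesssim\ \|h\|_\infty\,\psi(2^j)\,\Theta_j\quad\mbox{if }h\in\XX_D,\ D\subset\cN_j,\ |D|\le2^j.
\end{equation}

Step 3. We pass to arbitrary sets. Let $|A|\le2^J$ and $\eps\in\EE_A$. Choose disjoint sets $H,H'\subset\cN_{J+1}\setminus A$, each with $2^{J+1}$ elements. If $D$ and $D'$ are the two halves of $H$, then $H$ is a greedy set of $\Ind_D-\Ind_{D'}$. By \eqref{ramsey} and the boundedness of $(\la_m^{ch})_m$, there is $z\in\XX_H$ with
\[
\|\Ind_{\eps,A}-z\|\ \lesssim\ \psi(2^J).
\]
In the same way, we find $z'\in\XX_{H'}$ that satisfies this estimate. As $z$ and $z'$ have disjoint supports, \eqref{phipsi} gives
\[
z^*(2^j)\,\psi(2^j)\ \le\ \|z-z'\|\ \lesssim\ \psi(2^J),\quad j\ge0.
\]
Applying \eqref{inside} to the dyadic pieces of $z$, we get $\|z\|^p\lesssim\psi(2^J)^p\sum_{j\le J+1}\Theta_j^p$. Hence
\[
\frac{\varphi(2^J)}{\psi(2^J)}\ \lesssim\ \Big(1+\sum_{j\le J+1}\Theta_j^p\Big)^{1/p},
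\]
which is $O(2^J)$, respectively $o(2^J)$. For $2^J\le k<2^{J+1}$, we have $\varphi(k)\le2^{1/p}\varphi(2^J)$ and $\psi(k)\ge\psi(2^J)$. By \eqref{phipsi}, $\la_m$ is $O(m)$, respectively $o(m)$. By \eqref{km}, so is $\g_m$.
\end{proof}

\begin{remark}
By \eqref{AAB} and \eqref{km}, the bounds in Theorem \ref{main4}(i) also hold for $\kk_m$ and for the Lebesgue parameter $\LL_m$ of the TGA.
\end{remark}

\subsection{Optimality of the rate}
We prove semi-greediness by Bern\'a's device \cite{B26} of moving the coefficients of a competitor onto the greedy set, in a quasi-norm for which such moves are cheap. His space is a logarithmic perturbation of $\ell_1$. To reach almost linear growth, we use instead a lacunary family of $K$-functionals of the couple $(\ell_p,\ell_\infty)$.

\begin{proof}[Proof of Theorem \ref{main4}(ii)]
For $m\in\NN$ and $f\in\mathtt{c}_0$, define
\begin{align*}
\kappa_m(f)^p&\ :=\ \inf\big\{m^{p-1}\|v\|_p^p+m^p\|w\|_\infty^p\big\},\\
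\tau_m(f)^p&\ :=\ \inf\Big\{m^{p-1}\|v\|_p^p+m^p\|w\|_\infty^p+\Big|\sum_nv(n)\Big|^p\Big\},
\end{align*}
where the infima run over all decompositions $f=v+w$ with $v\in\mathtt{c}_{00}$ and $w\in\mathtt{c}_0$. Both functions are $p$-norms, and
\[
m^{1-1/p}\|f\|_\infty\ \le\ \kappa_m(f)\ \le\ \tau_m(f)\ \le\ m\|f\|_\infty.
\]
In addition, $\kappa_m$ is invariant under permutations and monotone in the moduli of the coordinates.

Starting with $m_1=1$, choose integers recursively so that
\[
j_k>m_k,\qquad\delta_{j_k}\le\frac1{3m_k},\qquad m_{k+1}^{1-p}\ge2j_k.
\]
Set $\|f\|:=\sup_k\tau_{m_k}(f)$. This function dominates $\|f\|_\infty$ and is lower semicontinuous on $\mathtt{c}_0$. So $\{f\in\mathtt{c}_0:\|f\|<\infty\}$ is a $p$-Banach space. Let $\XX$ be the closure of $\mathtt{c}_{00}$ in it, and let $\XB$ be the unit vector system. We have $1\le\|\xx_n\|\le2^{1/p}$ and $\|\xx_n^*\|\le1$. Since $\XX\subset\mathtt{c}_0$, $\XB$ is a Markushevich basis.

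To see that $\XB$ is semi-greedy, take data \eqref{data} and a bijection from $E$ onto $F$. For $h\in\XX_E$, let $h'\in\XX_F$ be its copy under this bijection. In the infimum defining $\kappa_m(h)$, we may assume that $v,w\in\XX_E$. Then $h-h'=(v-v')+(w-w')$, and the coordinates of $v-v'$ sum to zero. Thus $\tau_m(h-h')^p\le2\kappa_m(h)^p$. For $h:=P_E(y)$, \eqref{id} and \eqref{dom} give
\[
\kappa_{m_k}(h)^p\ \le\ \kappa_{m_k}(P_F(u))^p+\kappa_{m_k}(P_E(u))^p\ \le\ 2\|u\|^p,\quad k\in\NN.
\]
So $\|h-h'\|^p\le4\|u\|^p$. Since $f-P_B(y)-h'=u+h-h'$, we get $d_B(f)^p\le5\|u\|^p$. Hence $\LL_m^{ch}\le5^{1/p}$ for all $m$.

Now fix $k$, take disjoint sets $A$ and $A'$ with $j_k$ elements each, and let $f:=\Ind_A-\Ind_{A'}$. For $l\le k$, we have $\tau_{m_l}(f)\le m_k$. For $l>k$, the choice $v=f$ gives $\tau_{m_l}(f)^p\le2j_km_l^{p-1}\le1$. So $\|f\|\le m_k$.

It remains to bound $\|\Ind_A\|$ from below. Put $m:=m_{k+1}\ge j_k$. Let $\Ind_A=v+w$, and let $T^p$ be the corresponding value of the expression that defines $\tau_m^p$. Then
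\[
\Big|\sum_nv(n)\Big|\le T,\qquad\|w\|_\infty\le\frac Tm,\qquad\|v\|_p^p\le m^{1-p}T^p.
\]
Outside $A$ we have $v=-w$, so
\[
\sum_{n\notin A}|v(n)|\ \le\ \|w\|_\infty^{1-p}\|v\|_p^p\ \le\ T.
\]
It follows that
\[
j_k\ =\ \sum_{n\in A}\big(v(n)+w(n)\big)\ \le\ \Big|\sum_nv(n)\Big|+\sum_{n\notin A}|v(n)|+j_k\|w\|_\infty\ \le\ 3T.
\]
Thus $\|\Ind_A\|\ge j_k/3$. Since $A\in G(f,j_k)$ and $P_A(f)=\Ind_A$,
\[
\min\{\g_{j_k},\la_{j_k}\}\ \ge\ \frac{j_k}{3m_k}\ \ge\ \delta_{j_k}\,j_k.\qedhere
\]
\end{proof}

\begin{remark}
Without the Markushevich condition, the bound $O(m)$ is attained. Consider the completion of $\mathtt{c}_{00}$ under $\max\{\|f\|_\infty,|\sum_nf(n)|\}$ (compare \cite[Example 4.5]{BL1}). In the notation of the last proof, $\|h-h'\|=\|h\|_\infty\le2\|u\|$, so $\LL_m^{ch}\le3$. The vectors $\Ind_A-\Ind_{A'}$ show that $\min\{\g_m,\la_m\}\ge m$.
\end{remark}

\end{document}
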